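# The Three Phases of Maxmin $k$-Cut Reconfiguration

Claude

*Autonomous unpublished manuscript*

## Abstract

In Maxmin $k$-Cut Reconfiguration, one $k$-coloring of a graph must be turned into another, one vertex at a time, while keeping as many edges bichromatic as possible. Hirahara and Ohsaka showed that its optimal approximation factor is $1-\Theta(1/k)$. At this scale, the question is how much of the *gain* over a random coloring can be retained. We determine the answer for every $k\ge2$. On graphs without vertices of very high degree, retaining a $\beta$-fraction of the optimal gain is

- in P if $\beta<\frac{k-2}{2(k-1)}$,
- NP-complete if $\frac{k-2}{2(k-1)}<\beta<\frac12$, and
- PSPACE-complete if $\beta>\frac12$.

For $k=2$, where the first range is empty, we show that semidefinite programming can follow a reconfiguration sequence of exponential length. This turns gain $\varepsilon$ into gain $(1-o(1))\frac{\varepsilon}{2\ln(1/\varepsilon)}$, which is optimal under the Unique Games Conjecture. It also gives a $\frac45$-factor approximation for Maxmin 2-Cut Reconfiguration on all multigraphs, where the previous factor was $\frac14$ on simple graphs. Beating $0.8786$ is hard under the same conjecture.

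## 1 Introduction

A *reconfiguration problem* asks whether two solutions of a combinatorial problem are joined by a sequence of small changes that preserve feasibility. Such sequences may have to be exponentially long, and many of these problems are PSPACE-complete. An example is $k$-Coloring Reconfiguration for $k\ge4$ [BC09]. Ito et al. [IDH+11] proposed to drop feasibility and optimize the worst solution along the way. By the PCRP theorem [HO24, GKMRW25], even approximating this optimum can be PSPACE-hard.

Three things can therefore happen at a given approximation factor. A good sequence may be easy to find. A short good sequence may exist but be hard to find. Or the problem may be as hard as its exact version. We locate both boundaries for the reconfiguration of graph colorings.

### 1.1 Maxmin $k$-Cut Reconfiguration and Its Gain

The *value* of a $k$-coloring is the fraction of edges that it makes bichromatic.

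> **Maxmin $k$-Cut Reconfiguration**
>
> **Input:** a multigraph $G=(V,E)$ and two colorings $a,b\colon V\to[k]$.
>
> **Output:** a sequence of colorings from $a$ to $b$ that recolors one vertex per step.
>
> **Goal:** maximize the smallest value in the sequence.

Hirahara and Ohsaka [HO25] proved that a factor $1-c/k$ is PSPACE-hard for a tiny constant $c>0$. On simple graphs they achieved a factor arbitrarily close to $(1-1/k)^2$, which is $\frac14$ for $k=2$.

A random coloring has expected value $1-1/k$. As is usual for Max Cut [CW04, KO09], we call the excess over this value the *gain*. The gain is at most $1/k$, so the hardness result of [HO25] says that some constant fraction of it must be lost. Their algorithm does not guarantee any positive gain.

Call a graph *low-degree* if its maximum degree is at most $|E|^{2/3}$. For fixed rationals $\varepsilon>0$ and $\beta\in(0,1]$, let $\mathrm{Gain}_k(\varepsilon,\beta)$ be the following promise problem on low-degree graphs: is the optimal gain of a reconfiguration sequence at least $\varepsilon$, or less than $\beta\varepsilon$?

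### 1.2 Our Results

Put
$$\beta_k:=\frac{k-2}{2(k-1)}.$$

**Theorem 1.1** (see Theorems 6.1 and 7.1)**.** *For every $\eta>0$ there is $c>0$ such that, for all $k\ge2$ and $0<\varepsilon\le c/k$, the problem $\mathrm{Gain}_k(\varepsilon,\beta)$ is*

1. *in P if $\beta\le\beta_k-\eta$;*
2. *NP-complete if $\beta_k+\eta\le\beta\le\frac12-\eta$;*
3. *PSPACE-complete if $\beta\ge\frac12+\eta$.*

*Membership in P and in NP holds for every $\varepsilon>0$.*

For three colors, the boundaries are $\frac14$ and $\frac12$. Since $c$ does not depend on $k$, item 3 also gives the hardness factor $1-\Omega(1/k)$ of [HO25], though without their degree bound $O(k^2)$. We know of no earlier reconfiguration problem for which all three phases occur and both boundaries are known.

For $k=2$, the first boundary lies at a smaller scale.

**Theorem 1.2.** *Let $\eta>0$, and let $\varepsilon>0$ be sufficiently small. On low-degree instances with $k=2$ and optimal gain at least $\varepsilon$, a randomized polynomial-time algorithm finds a sequence of gain at least*
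$$(1-\eta)\frac{\varepsilon}{2\ln(1/\varepsilon)}.$$
*Under the Unique Games Conjecture, it is NP-hard to achieve this with $1+\eta$ in place of $1-\eta$.*

The same method applies to the ordinary approximation factor, with no assumption on degrees.

**Theorem 1.3.** *Maxmin 2-Cut Reconfiguration on multigraphs has a randomized polynomial-time $\frac45$-factor approximation algorithm. It is at least as hard to approximate as Max Cut.*

Thus a factor above $16/17$ is NP-hard [Hås01], and so is a factor above $0.8786$ under the Unique Games Conjecture [KKMO07, MOO10]. Proofs of the conjecture and of the latter hardness of Max Cut were recently announced [OAI26]. Theorem 1.1 uses neither.

Two questions remain open here. We do not determine the optimal factor for $k=2$ between $0.8$ and $0.8786$. Our hardness results also do not cover perfect completeness.

### 1.3 Organization

Sections 2 and 3 sketch the proofs, Section 4 discusses earlier work, and Section 5 collects the tools. Sections 6 and 7 prove the lower and upper bounds of Theorem 1.1. Section 8 proves Theorems 1.2 and 1.3. Statements marked $(*)$ are proved in Appendix A.

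### 1.4 Notations

We write $\Delta_k\subset\mathbb R^k$ for the probability simplex, $e_1,\dots,e_k$ for its vertices, and $\mathbf 1$ for the all-ones vector. The standard normal distribution function is $\Phi$. Graphs are loopless multigraphs without isolated vertices, given by their edge lists, and $d(v)$ is the degree of $v$.

## 2 Proof Overview of the Three Phases

We allow each vertex to hold a distribution over colors. The gain then becomes a quadratic form, and reconfiguration sequences become continuous paths.

**Upper bounds.** Every coloring has nonnegative cross term with some renaming of the colors of $a$. The segment between the two retains half of the gain. Hence any path, however long, can be shortcut through renamings of $a$, which gives an NP witness for $\beta<\frac12$. We then show that all renamings of $a$ are connected to one another at fraction $\beta_k$. Below $\beta_k$, no witness is needed.

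**Lower bounds.** Hirahara and Ohsaka encode a bit as a horizontally or vertically striped coloring of $[k]^2$. We encode a label $i\in[R]$ as the coloring $x\mapsto x_i$ of $[k]^R$. Our verifier permits mixtures of these stripes and penalizes nonlinear colorings. The gain then equals, up to scale, the value of a fractional assignment to a 2-CSP. The scale is $\Theta(1/k)$, and almost nothing is lost in the ratio of soundness to completeness.

This transfers the PSPACE threshold $\frac12$ for 2-CSPs [HO26]. For NP-hardness, we add a gadget whose gain must drop to fraction $\beta_k$. Only a solution of an NP-hard 2-CSP can make up for the drop.

## 3 Proof Overview of the Algorithms for $k=2$

The Max Cut relaxation is convex, so on its own it sees no barriers: it can move probability from $a$ to $b$. We therefore use only *spread* solutions, which consist of a mean and a covariance matrix with small average correlation. Rounding such a solution gives a concentrated outcome.

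The difficulty is that an optimal sequence may pass through exponentially many unrelated colorings. Two observations overcome it.

1. If the objective does not decrease to first order from one mean toward another, then the two solutions are joined by an *arc* that loses no value. The mean moves linearly and the covariance moves quadratically. The only cost is that squared vector lengths grow from $1$ to at most $9/8$.
2. One can compute a constant number of spread solutions such that every good coloring satisfies this first-order condition with respect to one of them.

A graph search over these solutions finds a chain of arcs from $a$ to $b$.

It remains to round the chain. A random hyperplane would give the mean a random weight shared by all vertices, which destroys concentration. We use the mean to set thresholds instead, chosen so that two vectors at angle $\theta$ are separated with probability at most $\theta/\sqrt8$.

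## 4 Related Work

### 4.1 Approximability of Reconfiguration Problems

The closest works are [HO25] and [HO26]. The latter proves that $2^{1-q}$ is the threshold for PSPACE-hardness of Maxmin $q$-CSP Reconfiguration with perfect completeness over large alphabets. Below it, the problem is in P for $q=2$ [GKMRW25] and NP-complete for $q\ge4$ [HO26]. The algorithm of [GKMRW25] gives a factor close to $\frac12$ for our problem when $a$ and $b$ are both proper.

We use the case $q=2$ of [HO26] as a black box. Recoloring in random order and treating high-degree vertices separately both follow this line of work. Our basic test extends the row and column tests of [HO25].

### 4.2 Max Cut and Its Gain

Semidefinite programming for Max Cut is due to Goemans and Williamson [GW95]. The truncated rounding in Theorem 1.2 comes from [FL06, CW04], and its optimality for Max Cut from [KO09, OW08]. Penalizing the nonlinear part of a long code goes back to [ABH+05, KO09].

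Low average correlation and biased thresholds are used for Max Bisection in [RT12, ABG16]. Our covering lemma combines the potential argument of weak regularity [FK99] with the minimum-norm solutions used in list decoding [KKK19]. The arcs, and the use of these tools to follow a path of unbounded length, appear to be new.

## 5 Preliminaries

### 5.1 Constraint Satisfaction Problems

A *2-CSP* $\Psi$ over $[R]$ is a graph with a relation $C\subseteq[R]^2$ on each edge. Its value $\mathrm{val}_\Psi$ is the fraction of satisfied edges. Reconfiguration is defined as for colorings, and all the gap problems considered here are in PSPACE by Savitch's theorem.

**Theorem 5.1** ([HO26, Theorem 1.1])**.** *For every $\gamma>0$ there is $R$ such that the following is PSPACE-hard. Given a regular 2-CSP over $[R]$ and two satisfying assignments, decide whether the optimal value of a reconfiguration sequence between them is $1$ or less than $\frac12+\gamma$.*

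**Theorem 5.2** ([ALM+98, AS98, Raz98])**.** *For every $\gamma>0$ there is $R$ such that it is NP-hard to decide whether a 2-CSP over $[R]$ is satisfiable or has maximum value at most $\gamma$.*

**Theorem 5.3** ([OW08], sharpening [KO09])**.** *Assume the Unique Games Conjecture. For every $\gamma>0$ and all sufficiently small $\varepsilon$, it is NP-hard to decide whether the maximum gain of a 2-coloring is at least $\varepsilon$ or at most $(1+\gamma)\frac{\varepsilon}{2\ln(1/\varepsilon)}$.*

### 5.2 Fractional Paths

A *fractional assignment* gives each vertex a distribution over labels. It is evaluated by drawing the labels independently and taking the expectation. To round a long path of these, we use the following substitute for a union bound.

**Lemma 5.4.** *Let $\omega_0,\dots,\omega_N$ be independent, and suppose that each pair $(\omega_{i-1},\omega_i)$ is "good" with probability at least $0.99$. Then some outcome makes all pairs good. With probability $1-\xi$, such an outcome can be assembled from $O(\log(N/\xi))$ samples of each $\omega_i$, by dynamic programming.*

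*Proof.* Call a value of $\omega_i$ typical if, given this value, the next pair is good with probability at least $0.9$. Every value of $\omega_N$ is typical. By Markov's inequality, $\omega_i$ is typical with probability at least $0.9$. So, given a typical $\omega_{i-1}$, a fresh $\omega_i$ is typical and completes a good pair with probability at least $0.8$. ∎

A *polygonal path* consists of fractional assignments $y_0,\dots,y_N$ and the segments between consecutive ones. For $B\subseteq V$, it is *$B$-admissible* if every $y_i$ is integral outside $B$, and each segment changes either only vertices of $B$ or only one vertex outside $B$.

**Lemma 5.5** $(*)$**.** *For all $R$ and $\gamma>0$ there is $\zeta>0$ with the following property. In a 2-CSP over $[R]$, let $D=\sum_{v\in B}d(v)$, and suppose $d(v)\le\zeta D$ for all $v\in B$. Suppose that a $B$-admissible path with $N$ segments and integral endpoints satisfies at least $K$ edges throughout. Then a reconfiguration sequence between its endpoints, of length at most $N|V|$, satisfies at least $K-\gamma D$ edges throughout. It can be found in deterministic polynomial time.*

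With $B=V$, the hypothesis holds for all large low-degree graphs and for all regular graphs with many vertices. Instances with boundedly many vertices can be solved by exhaustive search, so we ignore them.

## 6 PSPACE-hardness and NP-hardness

**Theorem 6.1.** *For every $\eta>0$ there is $c>0$ such that, for all $k\ge2$ and $0<\varepsilon\le c/k$, the problem $\mathrm{Gain}_k(\varepsilon,\beta)$ is PSPACE-hard if $\beta\ge\frac12+\eta$, and NP-hard if $\beta_k+\eta\le\beta\le\frac12-\eta$.*

### 6.1 Outline of the Proof of Theorem 6.1

A *verifier* picks a uniformly random pair $(u,v)$ of positions from a list, in which $u=v$ is allowed. A fractional coloring $y$ assigns a point of $\Delta_k$ to each position. Throughout, we write $z:=y-\mathbf 1/k$ and define
$$\mathrm{gain}(y):=-\mathbb E\langle z_u,z_v\rangle .$$
For a graph, this agrees with the earlier definition. The *optimal gain* between two fractional colorings is the supremum, over continuous paths between them, of the minimum gain.

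**Lemma 6.2.** *Fix $k$ and $\gamma>0$. Given a verifier and two fractional colorings with entries in $\frac1{k(k-1)}\mathbb Z$, one can construct in polynomial time a low-degree instance whose optimal gain is within $\gamma$ of theirs.*

*Proof.* Let the list have $m$ pairs, and let $N\ge100m$ be a large multiple of $k(k-1)$. Make $N$ clones of each position. For every listed pair $(u,v)$ and all $i\ne j$, join clone $i$ of $u$ to clone $j$ of $v$. There are $mN(N-1)$ edges and all degrees are at most $2mN$, so the graph is low-degree.

The color frequencies among clones form a fractional coloring, whose gain is within $1/N$ of the gain in the graph. Choose the two endpoints to have the prescribed frequencies. A reconfiguration sequence then yields a polygonal path with error $O(1/N)$. Conversely, single recolorings can track any continuous path with error $O(k/N)$. At the end, the clones are rearranged by swapping two colors at a time. ∎

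We can also scale the optimal gain by any rational $\lambda\in(0,1]$. With probability $1-\lambda$, query a new position twice. This contributes at most $0$, and exactly $0$ if that position is kept uniform.

The main step is the following embedding.

**Lemma 6.3.** *For all $R$ and $\gamma>0$ there is $A_0$ with the following property. For each $k\ge2$, given a 2-CSP $\Psi$ over $[R]$, one can construct in polynomial time a verifier and a positive number $A\le A_0$. There are continuous maps $\mathrm{enc}$ from fractional assignments to fractional colorings, and $\mathrm{dec}$ in the opposite direction, such that $\mathrm{enc}$ preserves integrality, $\mathrm{dec}\circ\mathrm{enc}$ is the identity, and*
$$Ak\cdot\mathrm{gain}(\mathrm{enc}(p))=\mathrm{val}_\Psi(p),\qquad Ak\cdot\mathrm{gain}(y)\le(1+\gamma)^2\,\mathrm{val}_\Psi(\mathrm{dec}(y)).$$

### 6.2 Mixtures of Stripes

For a table $y\colon[k]^R\to\Delta_k$ and a uniformly random $x\in[k]^R$, define
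$$\bar z:=\mathbb E z(x),\qquad g_i(\alpha):=\mathbb E[z(x)\mid x_i=\alpha]-\bar z .$$
Inner products and norms of functions are averaged over their argument. Put
$$\mu_i:=\frac{\|g_i\|}{\sqrt{1-1/k}},\qquad r^2:=\mathbb E\Big\|z(x)-\sum_ig_i(x_i)\Big\|^2=\|z\|^2-\sum_i\|g_i\|^2 .$$
Since $\|z\|^2\le1-1/k$, we always have $\sum_i\mu_i\le\sqrt R$. When $r$ is small, the $\mu_i$ have total mass at most about $1$, uniformly in $k$.

**Lemma 6.4.** *For all $R$ and $\gamma>0$ there is $r_0>0$, independent of $k$, such that $r\le r_0$ implies $\sum_i\mu_i\le1+\gamma$.*

*Proof.* **Fixed $k$.** By compactness, it suffices to show that $r=0$ implies $\sum_i\mu_i\le1$. In that case $y(x)=\mathbf 1/k+\sum_ig_i(x_i)$.

Define $\ell_i\in\mathbb R^k_{\ge0}$ by $\ell_{i,c}:=-\min_\alpha g_i(\alpha)_c$, and let $P_i:=\sum_c\ell_{i,c}$. For each color $c$, a single $x$ attains all $R$ minima. Hence $\sum_i\ell_{i,c}\le1/k$, and so $\sum_iP_i\le1$. The vector $g_i(\alpha)+\ell_i$ is nonnegative with coordinate sum $P_i$. Therefore
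$$\|g_i\|^2=\mathbb E_\alpha\|g_i(\alpha)+\ell_i\|^2-\|\ell_i\|^2\le P_i^2(1-1/k),$$
that is, $\mu_i\le P_i$.

**Large $k$.** Let $\rho:=r+k^{-1/2}$, so that $\|\mathbb Ey\|\le\rho$. Let $h_i(\alpha):=\mathbb E[y\mid x_i=\alpha]\in\Delta_k$ and $N_i:=\|h_i\|\ge\|g_i\|$. The function $e(x):=\sum_ih_i(x_i)-y(x)$ satisfies $\|e\|\le R\rho$.

Fix $\theta\in(0,1)$. Given $x$, let $S$ be the set of colors on which some $h_i(x_i)$ exceeds $\theta^2$. Then $|S|\le R/\theta^2$, and each $h_i(x_i)$ has Euclidean norm at most $\theta$ outside $S$. On $S$ we bound the norm by the coordinate sum, obtaining
$$\sum_i\|h_i(x_i)\|\le1+\frac{\sqrt R}{\theta}\|e(x)\|+R\theta .$$

Since $\|h_i(x_i)\|\le1$, the event $\|h_i(x_i)\|\ge N_i-\theta$ has probability at least $\theta^2$. These $R$ events are independent, so their intersection contains a point $x$ with $\|e(x)\|\le R\rho\,\theta^{-R}$. Thus
$$\sum_i\|g_i\|\le1+2R\theta+R^{3/2}\theta^{-R-1}\rho .$$
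Choose $\theta$ small, and then $k_0$ large and $r_0$ small. This proves the claim for all $k\ge k_0$. The first case handles the finitely many remaining $k$. ∎

### 6.3 The Verifier: Proof of Lemma 6.3

Each variable $u$ of $\Psi$ receives a table $y_u\colon[k]^R\to\Delta_k$. We use two tests.

> **Test $T(u,i,v,j)$.** Pick $x,x'\in[k]^R$ uniformly subject to $x_i\ne x'_j$. Query $(u,x)$ and $(v,x')$.
>
> **Test $T(u)$.** Pick $x\in[k]^R$ uniformly. Query $(u,x)$ twice.

The second test has gain $-\|z_u\|^2$. Since each $g_{v,j}$ has mean zero, the first has gain
$$-\langle\bar z_u,\bar z_v\rangle+\frac1{k-1}\langle g_{u,i},g_{v,j}\rangle .$$

Fix an integer $\Lambda\ge\max\{R,R/r_0^2\}$. Every edge $(u,v)$ of $\Psi$, with relation $C$, contributes the following tests:

- $T(u,i,v,j)$ with weight $1$, for each $(i,j)\in C$;
- $T(w,i,w,i)$ with weight $\Lambda$, for each $w\in\{u,v\}$ and $i\in[R]$;
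- $T(w)$ with weight $\Lambda/(k-1)$, for each $w\in\{u,v\}$.

The verifier picks a test with probability proportional to its weight. Let $A\le R^2+2\Lambda(R+1)$ be the average total weight per edge. Then $Ak\cdot\mathrm{gain}(y)$ is the average over the edges of
$$\frac k{k-1}\Big(\sum_{(i,j)\in C}\langle g_{u,i},g_{v,j}\rangle-\Lambda(r_u^2+r_v^2)\Big)-k\Big(|C|\langle\bar z_u,\bar z_v\rangle+\Lambda R\big(\|\bar z_u\|^2+\|\bar z_v\|^2\big)\Big).\tag{6.1}$$

**Encoding.** Let $\mathrm{enc}(p)_u(x):=\sum_ip_{u,i}\,e_{x_i}$. Then $\bar z_u=0$, $r_u=0$, and $g_{u,i}(\alpha)=p_{u,i}(e_\alpha-\mathbf 1/k)$. So (6.1) equals $\sum_Cp_{u,i}p_{v,j}$, and $\mu_{u,i}=p_{u,i}$.

**Decoding.** Divide the vector $\mu_u$ by $\max\{1,\sum_i\mu_{u,i}\}$, and put any missing mass on label $1$. This defines $p=\mathrm{dec}(y)$ continuously and inverts $\mathrm{enc}$.

The second bracket in (6.1) is nonnegative because $|C|\le R^2\le\Lambda R$. By Cauchy–Schwarz, (6.1) is therefore at most
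$$\sum_C\mu_{u,i}\mu_{v,j}-\Lambda(r_u^2+r_v^2).$$
If $r_u$ or $r_v$ exceeds $r_0$, this is at most $R-\Lambda r_0^2\le0$. Otherwise Lemma 6.4 bounds it by $(1+\gamma)^2\sum_Cp_{u,i}p_{v,j}$. ∎

### 6.4 Putting Them Together: Proof of Theorem 6.1

Take $\gamma$ small in terms of $\eta$, and a rational $\varepsilon_1\in[(1+\gamma)\varepsilon,(1+2\gamma)\varepsilon]$. We construct verifiers with completeness $\varepsilon_1$, and then apply Lemma 6.2 with error $\gamma\varepsilon$.

**PSPACE-hardness.** Apply Lemma 6.3 to an instance of Theorem 5.1, and scale the gain by $\varepsilon_1Ak$. This factor is at most $1$ if $c$ is small. The endpoints are the encodings of the two given assignments.

In the Yes case, interpolate linearly between consecutive satisfying assignments. They differ in one variable, so the value stays $1$. The encoded path has gain $\varepsilon_1$.

In the No case, any continuous path decodes to a continuous path between the two assignments. By polygonal approximation and Lemma 5.5, the decoded path has value at most $\frac12+3\gamma$ somewhere. At that point the gain is at most $(\frac12+O(\gamma))\varepsilon$.

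**NP-hardness.** Since $\frac12-\beta_k=\frac1{2(k-1)}$, the range of $\beta$ is empty unless $k\le1/\eta$. We use the following gadget on two new positions $s,t$.

> **Barrier test.** With probability $\frac2{k+1}$, query $s$ and $t$. Otherwise, query $t$ twice.

Its gain is $\frac{F(y)}{k(k+1)}$, where
$$F(y):=\frac{\|z_s\|^2-\|z_s+(k-1)z_t\|^2}{1-1/k}.$$

Let $\Psi$ be an instance of Theorem 5.2. Run the barrier test with probability $\varepsilon_1k(k+1)$, and the verifier of Lemma 6.3 with probability $\varepsilon_1(1-\beta_k)Ak$. For small $c$ these sum to at most $1$. With the remaining probability, query a new position twice.

The path starts at $y_s=e_1$ and ends at $y_s=e_2$. At both ends $y_t=(\mathbf 1-y_s)/(k-1)$, so that $F=1$, and all other positions are uniform.

Suppose that $p$ satisfies $\Psi$. First move the tables linearly from uniform to $\mathrm{enc}(p)$. Their contribution rises quadratically from $0$ to $\varepsilon_1(1-\beta_k)$. Next move $y_s$ and $y_t$ linearly to their final values. Meanwhile $z_s+(k-1)z_t=0$, so
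$$F\ge\frac{1/2-1/k}{1-1/k}=\beta_k.$$
Finally, return the tables to uniform. The gain is at least $\varepsilon_1$ throughout.

Suppose instead that $\Psi$ has maximum value at most $\gamma$. On any path, the first coordinate of $y_s$ equals $\frac12$ at some time. Then $\|y_s\|^2\le\frac12$, so $F\le\beta_k$. At that time the gain is at most $\varepsilon_1(\beta_k+(1+\gamma)^2\gamma)=(\beta_k+O(\gamma))\varepsilon$. ∎

## 7 Membership in P and NP

**Theorem 7.1.** *Fix $k\ge2$ and $\gamma>0$. Let $G$ be a sufficiently large low-degree graph, and let $a,b$ have gain at least $\varepsilon\ge0$.*

1. *A reconfiguration sequence from $a$ to $b$ of gain at least $\beta_k\varepsilon-\gamma$ can be found in deterministic polynomial time.*
2. *If the optimal gain is at least $\varepsilon$, then some sequence of length at most $3k|V|$ has gain at least $\varepsilon/2-\gamma$.*

*Consequently, $\mathrm{Gain}_k(\varepsilon,\beta)$ is in P for $\beta<\beta_k$, and in NP for $\beta<\frac12$.*

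### 7.1 Reaching a Renaming of the Start

Let $a+j$ denote $a$ with its colors shifted cyclically by $j$.

**Lemma 7.2.** *For every coloring $f$ of gain at least $\varepsilon$, there is $j\in[k]$ such that the segment from $f$ to $a+j$ has gain at least $\varepsilon/2$.*

*Proof.* Let $Q(y,y'):=-\mathbb E\langle z_u,z'_v\rangle$, where $(u,v)$ is a random edge with a random orientation. The $k$ shifts of $a$ average to the uniform coloring, so $\sum_jQ(f,a+j)=0$. Choose $j$ with $Q(f,a+j)\ge0$. At parameter $t$, the gain is then at least $((1-t)^2+t^2)\varepsilon$. ∎

### 7.2 Renaming the Colors

**Lemma 7.3.** *For every permutation $\sigma$ of $[k]$, one can find a polygonal path from $a$ to $\sigma\circ a$ with $O_k(1)$ segments and gain at least $\beta_k\,\mathrm{gain}(a)$.*

*Proof.* Let $w_{ij}$ be the probability that a randomly oriented random edge has colors $(i,j)$ under $a$, and let $c_{ij}:=2w_{ij}-w_{ii}-w_{jj}$. Then
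$$\sum_{i<j}c_{ij}=1-k\sum_iw_{ii}=k\cdot\mathrm{gain}(a).$$
A doubly stochastic matrix with rows $A_1,\dots,A_k$ defines the fractional coloring $v\mapsto A_{a(v)}$. Since $\sum_j\langle A_i,A_j\rangle=1$, its gain falls short of $\mathrm{gain}(a)$ by
$$\mathrm{loss}(A)=\sum_{i<j}c_{ij}\langle A_i,A_j\rangle .$$

We show that, for every partition $[k]=S\sqcup T$ into nonempty sets, the lemma holds for some transposition of a color in $S$ with a color in $T$. Such transpositions form a connected graph on $[k]$, so they generate all permutations. Their paths can be composed because the gain is invariant under renaming.

Write $c(S)$, $c(T)$ and $c(S,T)$ for the sums of $c_{ij}$ over pairs inside $S$, inside $T$, and across. Let $S':=S$ if $c(S)<0$. Otherwise let $S'$ be a uniformly random singleton in $S$. Choose $T'$ in the same way, independently, and let $\tau$ swap a color of $S'$ with a color of $T'$. The path has three segments.

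1. Starting from the identity matrix, move each row in $S'$ to the uniform distribution on $S'$, and likewise for $T'$.
2. Move from this matrix to its image under the renaming $\tau$.
3. Follow the image of the first segment under $\tau$ backward, ending at $\tau\circ a$.

On the first and third segments, the loss is a nonnegative combination of $c(S')$ and $c(T')$, so it is at most $0$.

At parameter $t$ of the second segment, put $\lambda:=2t(1-t)\in[0,\frac12]$. The loss is
$$\frac{\lambda\,c(S',T')}{|S'||T'|}+\frac{|S'|-\lambda}{|S'|^2}\,c(S')+\frac{|T'|-\lambda}{|T'|^2}\,c(T').$$
This is affine in $\lambda$ and nonpositive at $\lambda=0$. At $\lambda=\frac12$, the last two coefficients are at least $\frac1{2|S||T|}$. Moreover, $c(S')=\min\{c(S),0\}$, and similarly for $T$. So the expected loss at $\lambda=\frac12$ is at most
$$\frac{c(S,T)+c(S)+c(T)}{2|S||T|}\le\frac{k}{2(k-1)}\,\mathrm{gain}(a)=(1-\beta_k)\,\mathrm{gain}(a).$$
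Some choice of $S',T'$ meets this bound, and we can try them all. ∎

### 7.3 Putting Them Together: Proof of Theorem 7.1

For item 1, join $b$ to some $a+j$ by Lemma 7.2, and join $a+j$ to $a$ by Lemma 7.3.

For item 2, label each coloring of an optimal sequence by a shift $j$ from Lemma 7.2. From the current coloring, move through $a+j$ to the *last* coloring with the same label. Then take one step of the original sequence, unless $b$ has been reached. No label is used twice, so there are at most $3k$ segments, each of gain at least $\varepsilon/2$.

In both cases, Lemma 5.5 finishes the proof. ∎

Theorems 6.1 and 7.1 together prove Theorem 1.1.

## 8 Semidefinite Programming for Maxmin 2-Cut Reconfiguration

### 8.1 Outline of the Proof of Theorems 1.2 and 1.3

We now use colors $\pm1$. A fractional coloring is a vector $y\in[-1,1]^V$, and
$$\mathrm{cut}(y):=\sum_{uv\in E}\frac{1-y_uy_v}2.$$

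Fix a partition $V=H\sqcup B$, where $H$ will hold the high-degree vertices. Let $D:=\sum_{v\in B}d(v)$ and $\pi_v:=d(v)/D$. Vectors indexed by $B$ carry the inner product $\langle x,y\rangle=\sum_v\pi_vx_vy_v$. A matrix $W$ acts by $(Wx)_u=\sum_v\pi_vW_{uv}x_v$. Its trace is $\sum_v\pi_vW_{vv}$, and its Hilbert–Schmidt norm is given by $\|W\|^2=\sum_{u,v}\pi_u\pi_vW_{uv}^2$.

A *state* is a pair $P=(m,W)$ with $m\in[-1,1]^B$ and $W\succeq0$. Given $h\in\{\pm1\}^H$, extend $m$ by $h$ and $W$ by zero, and set
$$X_{uv}:=m_um_v+W_{uv},\qquad\mathrm{cut}_h(P):=\sum_{uv\in E}\frac{1-X_{uv}}2.$$
The state is *unit* if $X_{vv}=1$ for all $v$. It is *$\delta$-spread* if $\|W\|\le\delta$. A coloring $x$ of $B$ is identified with the unit state $(x,0)$.

In the variables $(m,X)$, the unit states form the feasible region of a semidefinite program. As usual, we describe convex programs and eigenvectors as computed exactly. Inverse-polynomial errors are absorbed by the constant slack in the estimates below.

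The *arc* from a unit state $P=(m,W)$ to a unit state $P'=(m',W')$ consists of the states
$$P_\lambda:=\big((1-\lambda)m+\lambda m',\ (1-\lambda^2)W+\lambda^2W'\big),\qquad0\le\lambda\le1.$$

Both algorithms round the output of the next proposition.

**Proposition 8.1.** *Fix $\delta\in(0,1]$, and suppose $\pi_v\le\delta/2$ for all $v\in B$. Suppose that some reconfiguration sequence from $a$ to $b$ always cuts at least $K$ edges. In time $\mathrm{poly}(|E|,2^{|H|})$, one can find $\delta$-spread unit states $P_0,\dots,P_N$ and colorings $h_1,\dots,h_N$ of $H$ such that:*

- *$(h_1,P_0)$ is $a$, and $(h_N,P_N)$ is $b$;*
- *consecutive $h_i$ differ in at most one vertex;*
- *$\mathrm{cut}_{h_i}\ge K-\delta D$ along the arc from $P_{i-1}$ to $P_i$, or along the arc from $P_i$ to $P_{i-1}$.*

### 8.2 Following a Long Sequence: Proof of Proposition 8.1

For $v\in B$, let
$$\nabla_h(m)_v:=-\frac1{d(v)}\sum_{uv\in E}m_u\in[-1,1].$$

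**Lemma 8.2.** *On the arc from $P$ to $P'$, every $X_{vv}$ is at most $9/8$, and*
$$\mathrm{cut}_h(P_\lambda)=(1-\lambda^2)\,\mathrm{cut}_h(P)+\lambda^2\,\mathrm{cut}_h(P')+\frac D2\lambda(1-\lambda)\langle\nabla_h(m),m'-m\rangle .$$

*Proof.* Both sides are quadratic in $\lambda$. They agree at $0$ and $1$, and they have the same derivative at $0$. The same comparison gives
$$X_{vv}=1+2\lambda(1-\lambda)\,m_v(m'_v-m_v).$$
Finally, $2\lambda(1-\lambda)\le\frac12$ and $m_v(m'_v-m_v)\le|m_v|-m_v^2\le\frac14$. ∎

**Lemma 8.3** (Covering lemma)**.** *Fix $\delta\in(0,1]$. Let $h$ be a coloring of $H$, and let $\mathcal C$ be the set of unit states satisfying given linear inequalities in $(m,X)$. In polynomial time, one can list $O_\delta(1)$ $\delta$-spread members of $\mathcal C$ such that every coloring $x\in\mathcal C$ satisfies*
$$\langle\nabla_h(m),x-m\rangle\ge-\delta\tag{8.1}$$
*for some listed $(m,W)$. In particular, the list is nonempty if $\mathcal C$ contains a coloring.*

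*Proof.* If $\mathcal C$ is empty, return the empty list. Otherwise let $\gamma:=\delta^2/4$. We explore a tree of guesses $\nu\in[-1,1]^B$, from the root $\nu=0$ down to depth $\lceil9/\gamma^2\rceil+1$.

> **Processing a guess $\nu$.**
>
> 1. Find $(m,W)\in\mathcal C$ minimizing $\|M\|$, where $M:=W+(m-\nu)(m-\nu)^\top$.
> 2. If $\|M\|\le\gamma$, list $(m,W)$ and take the single direction $q=-\nabla_h(m)$.
> 3. Otherwise, take as directions the vectors $\pm q$ from an orthonormal eigenbasis of $M$ whose eigenvalues are at least $\gamma^2/8$.
> 4. For each direction $q$, create the child $\nu+\frac\gamma3q$, clipped to $[-1,1]^B$.

The matrix $M$ is affine in $(m,X)$, so step 1 is a convex program. Also $M\succeq0$ and $M_{vv}\le4$, so a node has at most $64/\gamma^2$ children. In step 2 we have $\|W\|\le\gamma$ and $\|m-\nu\|^2\le\gamma$, because both summands of $M$ are positive semidefinite. In particular, the listed states are $\delta$-spread.

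Suppose that a coloring $x\in\mathcal C$ violates (8.1) for every listed state. We claim that every node has a direction with $\langle q,x-\nu\rangle\ge\gamma/3$.

In step 2, this inner product exceeds $\delta-\sqrt\gamma=\delta/2$. In step 3, minimality of $M$ over a convex set containing $(x-\nu)(x-\nu)^\top$ gives
$$\langle x-\nu,M(x-\nu)\rangle\ge\|M\|^2>\gamma^2.$$
Since $\|x-\nu\|^2\le4$, the eigenvalues below $\gamma^2/8$ contribute at most $\gamma^2/2$. The other eigenvalues sum to at most $4$. So one of their eigenvectors has $\langle q,x-\nu\rangle^2\ge\gamma^2/8$, which proves the claim.

All directions have norm at most $1$, and clipping cannot increase the distance to $x$. Hence every node has a child at which $\|x-\nu\|^2$ is smaller by at least $\gamma^2/9$. This quantity is $1$ at the root, so it would become negative, a contradiction. ∎

*Proof of Proposition 8.1.* For each $h$, apply Lemma 8.3 to the inequality $\mathrm{cut}_h\ge K$. Create a node $(h,P)$ for every listed $P$, and add nodes for $a$ and $b$ themselves.

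Consider two nodes $(h,P)$ and $(h',P')$ such that $h,h'$ differ in at most one vertex. Apply Lemma 8.3 to the following inequalities in an unknown state $P''$:
$$\mathrm{cut}_h(P'')\ge K,\qquad\langle\nabla_h(m),m''-m\rangle\ge-2\delta,$$
$$\mathrm{cut}_{h'}(P'')\ge K,\qquad\langle\nabla_{h'}(m'),m''-m'\rangle\ge-2\delta.$$
If it returns some $P''$, link the two nodes. By Lemma 8.2, the arc from $P$ to $P''$ under $h$ has value at least $K-\delta D$. So does the arc from $P'$ to $P''$ under $h'$.

It remains to show that $a$ and $b$ are connected by links. Assign to each coloring in the promised sequence a node that has the same $h$ and satisfies (8.1). Assign $a$ and $b$ to their own nodes.

Recoloring $v\in B$ changes the left side of (8.1) by at most $2\pi_v\le\delta$. Recoloring a vertex of $H$ leaves the coloring of $B$ unchanged. So, for two consecutive colorings, the restriction of either one to $B$ satisfies all four inequalities for their two nodes. These nodes are therefore linked, and breadth-first search finds the chain. ∎

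### 8.3 Rounding a Chain of Arcs

A *rounding function* is a Lipschitz map $\varphi(m,w,z)\in[-1,1]$, defined for $|m|\le1$, $w\ge0$, $m^2+w\le9/8$ and $z\in\mathbb R$. To round a state, draw $Z\sim N(0,W)$ and set $y_v:=\varphi(m_v,W_{vv},Z_v)$ on $B$ and $y:=h$ on $H$.

**Lemma 8.4.** *For every rounding function and $\gamma>0$, the following holds for all sufficiently small $\delta$. Suppose that each state on the arcs of Proposition 8.1 is rounded to expected cut at least $K'$. Then, in randomized polynomial time, one can find a $B$-admissible path between the roundings of $a$ and $b$ whose cut is always at least $K'-\gamma D$.*

*Proof.* Draw an independent $Z_i\sim N(0,W_i)$ for each $P_i$. On an arc whose endpoints have samples $Z,Z'$, use
$$Z_\lambda:=\sqrt{1-\lambda^2}\,Z+\lambda Z',$$
which has the covariance of $P_\lambda$. Round at $\lambda=\sin\frac{\pi j}{2J}$ for $j=0,\dots,J$, and join the results by segments. Consecutive arcs produce the same vector on $B$ at their common endpoint. At that point we change $h_i$ to $h_{i+1}$.

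Since $\mathbb E\|Z\|^2\le1$, we have $\|Z\|,\|Z'\|\le20$ with probability at least $0.995$. Consecutive roundings are then at distance $O(1/J)$. The cut is $D/2$-Lipschitz on $[-1,1]^B$. So, for a large constant $J$, it varies by at most $\gamma D/2$ on each segment.

For fixed $\lambda$, the cut is an $O(D)$-Lipschitz function of $Z_\lambda$, whose covariance operator has norm at most $\delta$. By the Gaussian Poincaré inequality, its variance is $O(\delta D^2)$. For small $\delta$, all $J+1$ roundings therefore cut at least $K'-\gamma D/2$ with probability at least $0.995$.

Each arc thus succeeds with probability at least $0.99$, and Lemma 5.4 applies. ∎

### 8.4 Small Gain: Proof of Theorem 1.2

**Algorithm.** Take $H=\emptyset$, $K=(\frac12+\varepsilon)|E|$ and $T:=\sqrt{(2+\eta)\ln(1/\varepsilon)}$. Let $\varphi(m,w,z)$ be $(m+z)/T$, clipped to $[-1,1]$.

On an arc, $\xi_v:=m_v+Z_v$ is Gaussian with mean in $[-1,1]$ and variance at most $1$. Also $\mathbb E\,\xi_u\xi_v=X_{uv}$. Clipping changes products by
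$$|\xi_u\xi_v-T^2y_uy_v|\le\xi_u^2\,\mathbb 1_{|\xi_u|>T}+\xi_v^2\,\mathbb 1_{|\xi_v|>T},$$
and the right side has expectation $O(T^2e^{-(T-1)^2/2})$. So the expected gain of the rounding is at least
$$\frac{\varepsilon-2\delta}{T^2}-O(\varepsilon^{1+\eta/4}).$$
The roundings of the endpoints are $a/T$ and $b/T$. The segments joining them to $a$ and $b$ have gain at least $\varepsilon/T^2$. Lemmas 8.4 and 5.5, with sufficiently small constants, give the claimed sequence.

**Hardness.** Repeat the NP-hardness reduction of Section 6.4 with $k=2$, so that $\beta_2=0$. Run the barrier test with probability $6\varepsilon_1$. Otherwise, test a random edge of an instance of Theorem 5.3 with parameter $\varepsilon_1/(1-6\varepsilon_1)$, whose vertices start and end uniform.

As before, the optimal gain is at least $\varepsilon_1$ in the Yes case. In the No case, it is at most $(1+O(\gamma)+o(1))\frac{\varepsilon}{2\ln(1/\varepsilon)}$ as $\varepsilon\to0$. Apply Lemma 6.2 with error $\varepsilon^2$. ∎

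### 8.5 Threshold Rounding

Let $L:=1/\sqrt8$. Write a Euclidean unit vector as $\mathbf u=(\sin\psi,\ \omega\cos\psi)$, where $|\psi|\le\pi/2$ and $\omega$ is a unit vector. For a standard Gaussian vector $g$, define
$$\chi(\mathbf u):=\begin{cases}+1&\text{if }\Phi(g\cdot\omega)\le\frac12+L\psi,\\-1&\text{otherwise.}\end{cases}$$
Almost surely $\chi(-\mathbf u)=-\chi(\mathbf u)$, and $\chi(\mathbf u)=\operatorname{sgn}\psi$ when $|\psi|\ge\sqrt2$.

**Lemma 8.5** $(*)$**.** *If $\mathbf u,\mathbf u'$ are at angle $\theta$, then $\Pr[\chi(\mathbf u)\ne\chi(\mathbf u')]\le L\theta$.*

**Lemma 8.6** $(*)$**.** *For $\theta\in[0,\pi]$ and $c\in[0.424,0.451]$, we have $\max\{0,1-L\theta\}\ge0.401+c\cos\theta$.*

Let $\sigma:=0.888$. Consider a state on an arc, and let $w_v$ be Gram vectors for $W$. Let $n_v$ be new orthonormal vectors, orthogonal to all the $w_u$. Define the unit vectors
$$\mathbf u_v:=\big(\sqrt\sigma\,m_v,\ \sqrt\sigma\,w_v+\sqrt{1-\sigma X_{vv}}\;n_v\big)\quad(v\in B),\qquad\mathbf u_v:=(h_v,0)\quad(v\in H).$$
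By Lemma 8.2, $1-\sigma X_{vv}\ge0.001$. Averaging $\chi(\mathbf u_v)$ over the independent coordinate $g\cdot n_v$ gives
$$\varphi(m,w,z)=2\Phi\!\left(\frac{\cos\psi\cdot\Phi^{-1}(\frac12+L\psi)-\sqrt\sigma\,z}{\sqrt{1-\sigma(m^2+w)}}\right)-1,\qquad\psi=\arcsin(\sqrt\sigma\,m).$$
Here $|\psi|<1.24<\sqrt2$ and the denominator is bounded away from $0$. Hence $\varphi$ is a rounding function.

**Lemma 8.7.** *This function rounds every state $P$ on an arc to expected cut at least $\frac45\mathrm{cut}_h(P)+D/2000$.*

*Proof.* Edges inside $H$ are rounded exactly. For any other edge $uv$, we have $\mathbf u_u\cdot\mathbf u_v=\sigma'X_{uv}$ with $\sigma'\in\{\sigma,\sqrt\sigma\}$. The edge is cut exactly when $\chi(\mathbf u_u)=\chi(-\mathbf u_v)$.

Apply Lemmas 8.5 and 8.6 with $\cos\theta=-\sigma'X_{uv}$ and $c=0.4/\sigma'$. The edge is cut with probability at least
$$\frac45\cdot\frac{1-X_{uv}}2+0.001.$$
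There are at least $D/2$ such edges. ∎

### 8.6 Putting Them Together: Proof of Theorem 1.3

**Algorithm.** First improve $a$ and $b$ by single recolorings until both are locally optimal. These steps stay at or above the original optimum, and they do not decrease the optimum between the endpoints. Afterward, both colorings cut at least $|E|/2$ edges. By trying all values, we may assume that the optimal number $K$ of cut edges is known.

Let $\gamma:=10^{-4}$. Choose $\delta\le\gamma$ by Lemma 8.4, and $\zeta\le\delta/2$ by Lemma 5.5. Start with $B=V$. While some $v\in B$ has $d(v)>\zeta D$, move it to $H$. Each move shrinks $D$ by a factor $1-\zeta$. So $|H|\le\zeta^{-1}\ln(2|E|)+1$, and $2^{|H|}$ is polynomial. If $B$ becomes empty, solve the instance exactly by graph search.

Otherwise, apply Proposition 8.1 and Lemmas 8.7 and 8.4. They give a $B$-admissible path between the roundings of $a$ and $b$ with cut at least
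$$\tfrac45(K-\delta D)+\tfrac D{2000}-\gamma D\ \ge\ \tfrac45K+\gamma D.$$

The rounding of $a$ multiplies its entries on $B$ by $2L\arcsin\sqrt\sigma>0.86$. Along the segment from $a$ to its rounding, each vertex is thus flipped with probability less than $0.07$. Since $\mathrm{cut}(a)\ge\max\{K,D/4\}$, the cut on this segment is at least
$$0.86\,\mathrm{cut}(a)\ \ge\ \tfrac45K+0.06\cdot\tfrac D4\ \ge\ \tfrac45K+\gamma D.$$
The same holds for $b$. Lemma 5.5 now yields a reconfiguration sequence that always cuts at least $\frac45K$ edges.

**Hardness.** Given a Max Cut instance $G_0$ with $m$ edges, add two vertices joined by $m$ parallel edges. Color them $(+1,-1)$ in $a$ and $(-1,+1)$ in $b$, and let $a=b$ on $G_0$.

Every sequence makes the new edges monochromatic at some time, and at that time only $G_0$ contributes. Conversely, while the new edges are cut, $G_0$ can be recolored freely with at least $m$ edges cut. So the optimal number of cut edges equals the maximum cut of $G_0$, and any sequence contains a cut of $G_0$ at least as large as its own objective value. ∎

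## A Omitted Proofs

### A.1 Proof of Lemma 5.5

Let $J\ge4/\gamma$ be a power of two, and let $\zeta:=1/(400J^3)$. For each $i$, let $\omega_i$ consist of an independent rounding $x_i$ of $y_i$, together with independent uniform times in $[J]$ for the vertices of $B$. To go from $x_{i-1}$ to $x_i$, switch the vertices of $B$ in order of these times. Then switch the vertex outside $B$, if there is one.

After time $j$, the assignment on $B$ is an independent rounding of $(1-j/J)y_{i-1}+(j/J)y_i$. Call the pair $(\omega_{i-1},\omega_i)$ good if both of the following hold:

- at least $K-D/J$ edges are satisfied after each time $0,\dots,J$, and at $x_i$;
- the vertices with any given time have total degree at most $2D/J$.

These are at most $4J$ conditions. Each concerns a quantity that the randomness of vertex $v$ changes by at most $d(v)$. By the Efron–Stein inequality, its variance is at most $\sum_{v\in B} d(v)^2\le\zeta D^2$. By Chebyshev's inequality, the pair is good with probability at least $1-4\zeta J^3=0.99$. Between the endpoints of a good pair, at least $K-3D/J$ edges are always satisfied. Lemma 5.4 now gives the sequence.

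To derandomize, first round all probabilities to a fixed dyadic precision, losing at most a further $D/J$. Each quantity above is a sum of terms involving at most two vertices. Its mean and variance are therefore unchanged if each $\omega_i$ is only 4-wise independent across vertices. Such sample spaces have polynomial size, and dynamic programming over them finds a good outcome. ∎

### A.2 Proof of Lemma 8.5

We need three inequalities. Let $r=2\Phi(\tau)-1$. A centered square has Gaussian measure at most that of the centered disk of equal area. This gives Pólya's bound $r^2\le1-e^{-2\tau^2/\pi}$, and hence
$$e^{-\tau^2/2}\le(1-r^2)^{3/4}.\tag{A.1}$$

Next, let $G$ be standard normal, $t>0$ and $\tau=s/t$. By (A.1) and Cauchy–Schwarz,
$$\mathbb E|s+tG|=sr+t\sqrt{2/\pi}\,e^{-\tau^2/2}\le sr+t\sqrt{2/\pi}\sqrt{1-r^2}\le\sqrt{s^2+\tfrac2\pi t^2}.\tag{A.2}$$
The final bound also holds for $t=0$.

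Finally, for $|\psi|\le\sqrt2$,
$$(1-\psi^2/2)^{3/4}\le1.11\cos\psi\le\pi L\cos\psi.\tag{A.3}$$
To see this, put $x=\psi^2/2\in[0,1]$. Taylor's theorem gives $\cos\psi\ge1-x+\frac7{45}x^2$. The tangent to $y^{3/4}$ at $y=(5/6)^4$ gives $(1-x)^{3/4}\le1.045-0.9x$. So the first inequality in (A.3) follows from $0.065-0.21x+0.172x^2\ge0$, which holds because the discriminant is negative.

Now let $\mathbf u(t)$ be a unit-speed geodesic from $\mathbf u$ to $\mathbf u'$, so that $\dot\psi^2+|\dot\omega|^2\cos^2\psi=1$. Where $|\psi|<\sqrt2$, put
$$\tau:=\Phi^{-1}(\tfrac12+L\psi),\qquad Y:=\tau-g\cdot\omega.$$
Then $\chi=\operatorname{sgn}Y$, $\ \Phi'(\tau)\dot\tau=L\dot\psi$, and $2\Phi(\tau)-1=\psi/\sqrt2$.

Since $\omega\perp\dot\omega$, the Gaussians $Y$ and $\dot Y$ are independent, and $Y$ has density $\Phi'(\tau)$ at $0$. So the signs at times $t$ and $t+s$ differ with probability $(\Phi'(\tau)\,\mathbb E|\dot Y|+o(1))s$. By (A.2), (A.1) and (A.3),
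$$\Phi'(\tau)\,\mathbb E|\dot Y|\le\sqrt{L^2\dot\psi^2+\pi^{-2}e^{-\tau^2}|\dot\omega|^2}\le L.$$

Where $|\psi|>\sqrt2$, the sign is locally constant. The geodesic meets $|\psi|=\sqrt2$ only finitely often, and $\chi(\mathbf u(t))$ is continuous in probability. Thus $t\mapsto\Pr[\chi(\mathbf u(0))\ne\chi(\mathbf u(t))]$ is continuous, with upper right derivative at most $L$ outside a finite set. The lemma follows. ∎

### A.3 Proof of Lemma 8.6

Let $f_c(\theta):=0.6-L\theta-c\cos\theta$. We first show that $f_c\ge0.001$ on $[0,2.82]$.

On $[0,\pi/2]$ we have $f_c\ge f_{0.451}$, which is convex. Its minimum is attained where $\sin\theta=L/0.451$. There $L\theta<0.3186$ and $0.451\cos\theta<0.2801$, so the minimum exceeds $0.001$.

On $[\pi/2,2.82]$ we have $f_c\ge f_{0.424}$, which is concave. Its values at the two ends exceed $0.04$ and $0.005$.

For $\theta\ge2.82$, we have $0.401+c\cos\theta\le0.401-0.424\cdot0.948<0$, so the claim is trivial. ∎
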